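\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{propconstr}[subsubsection]{Proposition-Construction}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{fact}[subsubsection]{Fact}
\newtheorem{goal}[subsubsection]{Goal}
\numberwithin{equation}{section}

\newcommand{\on}{\operatorname}
\newcommand{\Bun}{\mathrm{Bun}}
\newcommand{\BunPgen}{\Bun_G^{P\text{-}\mathrm{gen}}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\Eis}{\mathrm{Eis}^{\mathrm{enh}}}
\newcommand{\CT}{\mathrm{CT}^{\mathrm{enh}}}
\newcommand{\PsId}{\mathrm{Ps}\text{-}\mathrm{Id}}
\newcommand{\Par}{\mathrm{Par}}
\newcommand{\Av}{\mathrm{Av}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\DL}{\mathbf{DL}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\bA}{\mathbb{A}}
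\newcommand{\bB}{\mathbb{B}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\ol}{\overline}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\done}[1]{\par\nopagebreak\hfill$\square$[#1]\par\medskip}

\begin{document}

\title[A short proof of Deligne--Lusztig duality]{A short proof of Deligne--Lusztig duality on the moduli stack of bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
L.~Chen proved that the Deligne--Lusztig functor on D-modules on $\Bun_G$, built from enhanced Eisenstein series and constant terms, is a shift of the naive pseudo-identity functor composed with the inverse of miraculous duality. We give a short proof of this theorem. We compactify the diagonal of $\Bun_G$ inside a projectivized space of maps between vector bundles, and identify the Deligne--Lusztig diagram with local cohomology along the boundary. The identification takes one application of Braden's theorem for schemes and one regluing argument.
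\end{abstract}

\maketitle
\tableofcontents

\setcounter{section}{-1}
\section{Introduction}

\subsection{Motivation: Deligne--Lusztig duality}

The Alvis--Curtis involution \cite{Alv,Cur} sends a character of a finite reductive group to an alternating sum of parabolic inductions of its parabolic restrictions. Deligne and Lusztig \cite{DL} realized this sum by a complex. In other settings such a complex measures the difference between two dualities: see \cite{BBK} for $p$-adic groups, \cite{YD} for character sheaves, and \cite[\S A.4]{Yua} for Lie algebras. These three works use the wonderful compactification. Our subject is the version for D-modules on the stack $\Bun_G$ of $G$-torsors on a curve.

\subsubsection{Work of \cite{Che}}
For $G=\mathrm{SL}_2$, Theorem \ref{thm-main} below was conjectured by Drinfeld and Wang \cite[Appendix C]{DW}. Its analogue for automorphic functions is proved in \cite{DW,Wan18}. Gaitsgory formulated the general case and proposed to attack it through Drinfeld's compactification $\ol{\Bun}_G$ of the diagonal; see \cite[\S 1.5]{Ber}.

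The only proof we know is Chen's \cite{Che}. He resolves the $*$-extension of the constant sheaf to $\ol{\Bun}_G$ by $!$-extensions from the locally closed boundary strata, and matches these with the terms of the Deligne--Lusztig complex. The matching uses the defect stratification, a second adjointness theorem for the prestack $\BunPgen$, an induction on parabolics through Schieder's local models, and a further adjointness theorem on $\ol{\Bun}_G$. Both adjointness theorems are established there by means of Drinfeld's formalism of lax actions by correspondences.

\subsubsection{The current work}
We use a different resolution, namely the \emph{local cohomology of the $!$-extension along the closures of the strata}. The comparison with the constant term then becomes a map that forgets supports, and its cofiber is the cohomology of an explicit open set. Once level structures are added, this open set is a union of attractors for a $\Gm$-action. The corresponding repellers lie in the boundary, where the $!$-extension has zero stalks. By Braden's theorem the cofiber vanishes.

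This observation replaces the two adjointness theorems, the local models and the induction. It also needs very little from the compactification, so we can use one whose properness is evident. The Vinberg semigroup and the defect stratification do not appear. We do not reprove Chen's adjointness theorems, which are of interest in their own right.

\subsubsection{Relation with earlier arguments}
Compactifying the diagonal is the idea of Drinfeld and Gaitsgory (see \cite{Gai17}). From \cite{Che} we keep the following plan: lift the boundary to $\BunPgen$, show that the resulting object lies in the parabolic category, test the comparison map on $\Bun_M$, and obtain functoriality from Cartesian sections. Level structures were used to apply Braden's theorem to $\Bun_G$ in \cite[\S 4]{DG16}. Proving equivariance by regluing at a nondegenerate point is a technique of \cite{FGV} and \cite[\S 6.2]{BG}.

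\subsection{Recollections: The pseudo-identity functors and the parabolic category}
\label{ssec-recollections}

Let $k$ be an algebraically closed field of characteristic $0$. Let $X$ be a smooth connected projective curve and $G$ a connected reductive group over $k$. Further notation is collected in \S\ref{ssec-notation}.

\subsubsection{The pseudo-identity functors}
The category $\D(\Bun_G)$ is dualizable \cite{DG15}. Continuous functors $\D(\Bun_G)^\vee\to\D(\Bun_G)$ therefore correspond to \emph{kernels} in
\[
\D(\Bun_G)\otimes\D(\Bun_G)\simeq\D(\Bun_G\times\Bun_G).
\]
Let $\Delta$ be the diagonal of $\Bun_G$. The kernels $\Delta_*(\omega_{\Bun_G})$ and $\Delta_!(k_{\Bun_G})$ define the functors $\PsId_{\mathrm{naive}}$ and $\PsId_!$. The latter is an equivalence \cite[Theorem 0.1.6]{Gai17}. We need this only to write $\PsId_!^{-1}$.

\subsubsection{The parabolic category}
A \emph{domain} in $X\times S$ is an open subset that surjects onto $S$. Let $P$ be a standard parabolic with Levi $M$. An $S$-point of the prestack $\BunPgen$ of \cite{Bar} is a $G$-torsor $E$ on $X\times S$ with a section of $E/P$ over a domain. Two sections are identified if they agree on a smaller domain. For $P\subset Q$ there are maps
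\[
\Bun_M\xleftarrow{\fq_P}\Bun_P\xrightarrow{\iota_P}\BunPgen
\xrightarrow{\fp_{P\to Q}}\Bun_G^{Q\text{-}\mathrm{gen}},
\]
and $\fq_P$ is smooth and safe. The full subcategory $\bI(G,P)\subset\D(\BunPgen)$ consists of the objects $\cF$ such that $\iota_P^!\cF$ lies in the essential image of $\fq_P^*$.

The functors in the main theorem are defined by means of the following foundational results of Gaitsgory \cite[\S\S 6.1--6.3]{Gai15}. Proofs of (2) and (3) are written out in \cite[Appendix B]{Che}. We use no other statement found in \cite{Che}.

\begin{fact}\label{fact-IGP}
\leavevmode
\begin{enumerate}
\item The functor $\fq_P^*$ is fully faithful, and $\iota_P^!$ is conservative.
\item The left adjoint $\iota_{P,!}\,\fq_P^*$ of $\fq_{P,*}\iota_P^!$ exists and takes values in $\bI(G,P)$.
\item The partial left adjoint of $\fp_{P\to Q}^!$ is defined on $\bI(G,P)$. It gives a functor $\Eis_{P\to Q}:\bI(G,P)\to\bI(G,Q)$, with continuous right adjoint $\CT_{Q\gets P}$.
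\end{enumerate}
\end{fact}

Let $\Av_P$ be the right adjoint to the inclusion of $\bI(G,P)$, so that $\CT_{Q\gets P}=\Av_P\circ\fp_{P\to Q}^!$. From (1), and by passing to right adjoints in (2), we get:
\begin{equation}\label{eqn-test}
\fq_{P,*}\iota_P^!\text{ is conservative on }\bI(G,P)
\text{ and inverts the counit }\Av_P\to\Id.
\end{equation}
In particular $\Av_P$ is continuous.

\subsection{The main theorem}

Write $\Par$ for the poset of standard parabolics and $\Par'$ for the subposet of proper ones. The counits of the adjunctions $(\Eis_{P\to Q},\CT_{Q\gets P})$ organize the functors
\[
\DL(P):=\Eis_{P\to G}\circ\CT_{G\gets P}
\]
into a $\Par$-diagram of endofunctors of $\D(\Bun_G)$, with $\DL(G)=\Id$.

\begin{thm}[Chen]\label{thm-main}
There is a canonical\footnote{The shift by $\dim Z_G$ absorbs a twist by the top cohomology of the torus $Z_G^\circ$. We trivialize this line once and for all.} isomorphism of continuous endofunctors of $\D(\Bun_G)$
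\[
\on{coFib}\Bigl(\colim_{P\in\Par'}\DL(P)\to\DL(G)\Bigr)\simeq
\PsId_{\mathrm{naive}}\circ\PsId_!^{-1}[-2\dim\Bun_G-\dim Z_G].
\]
\end{thm}

\subsubsection{A stronger result}
Let $W$ be the irreducible representation of $G_\ad$ whose highest weight is $2\rho$, the sum of the positive roots. The closure $\ol G$ of $G_\ad$ in $\bP(\on{End}W)$ is the wonderful compactification. Its $G\times G$-orbit closures $\ol G_{\le P}$ are indexed by $\Par$; see Appendix \ref{app-wonderful}. Let $C_{\le P}\subset C\subset\on{End}W$ be the affine cones over $\ol G_{\le P}\subset\ol G$.

Define a stack $\cV$ as follows. An $S$-point consists of $G$-torsors $E,E'$ on $X\times S$, a line bundle $\cL$ on $S$, and a map
\[
\phi:W_{E'}\to W_E\otimes\cL
\]
such that $\phi$ is nonzero on each fiber $X\times s$, and its matrix in local trivializations lies in $C$. Thus a $k$-point is a triple $(E,E',\phi)$ with $\phi$ given up to a scalar.\footnote{For $\mathrm{SL}_2$, the same definition with the standard representation in place of $W$ gives Drinfeld's $\ol{\Bun}_G$.} Replacing $C$ by $C_{\le P}$ defines a substack $i_P:\cV_{\le P}\to\cV$. The diagonal factors as
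\[
\Bun_G\xrightarrow{b}\cV\xrightarrow{\ol\Delta}\Bun_G\times\Bun_G,
\]
where $b(E)=(E,E,\mathrm{id})$ and $\ol\Delta(E,E',\phi)=(E,E')$. Put
\[
\cK:=b_!(k_{\Bun_G}),\qquad \Gamma_P:=i_{P,*}\,i_P^!.
\]
The next lemma is elementary; its proof is in \S\ref{ssec-proof-V}.

\begin{lem}\label{lem-V}
\leavevmode
\begin{enumerate}
\item The map $\ol\Delta$ is schematic and proper. Each $i_P$ is a closed embedding, and $\cV_{\le P}\cap\cV_{\le Q}$ has the same points as $\cV_{\le P\cap Q}$.
\item Let $j:\cV^\circ\to\cV$ be the complement of $\bigcup_{P\ne G}\cV_{\le P}$. Then $b$ is a $Z_G$-torsor over a closed substack of $\cV^\circ$, and $j_*j^!\cK\simeq b_*(k_{\Bun_G})[-\dim Z_G]$.
\end{enumerate}
\end{lem}

We will identify the entire Deligne--Lusztig diagram. The following statement takes the place of \cite[Theorem 0.3.4]{Che}.

\begin{thm}\label{thm-cube}
There is a canonical isomorphism of $\Par$-diagrams in $\D(\Bun_G\times\Bun_G)$
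\[
\ol\Delta_*\Gamma_P(\cK)\simeq(\DL(P)\otimes\Id)(\Delta_!k_{\Bun_G}).
\]
\end{thm}

\subsubsection{Deduction of Theorem \ref{thm-main} from Theorem \ref{thm-cube}}
The poset $\Par$ is a cube. Consider the total cofiber
\[
\cK':=\on{coFib}\Bigl(\colim_{P\in\Par'}\Gamma_P\cK\to\cK\Bigr).
\]
Let $Q$ be a maximal proper parabolic. The arrows $P\cap Q\to P$ with $P\not\subset Q$ are all the edges of the cube in one direction. By Lemma \ref{lem-V}(1), the diagram $P\mapsto i_Q^!\Gamma_P\cK$ inverts them, so $i_Q^!\cK'=0$. This holds for all such $Q$, hence $\cK'\simeq j_*j^!\cK'\simeq j_*j^!\cK$. Since $\Bun_G$ is smooth, Lemma \ref{lem-V}(2) gives
\[
\ol\Delta_*\cK'\simeq\Delta_*(\omega_{\Bun_G})[-2\dim\Bun_G-\dim Z_G].
\]
The right side is the kernel of $\PsId_{\mathrm{naive}}$ with the required shift. By Theorem \ref{thm-cube}, the left side is the kernel of
\[
\on{coFib}\Bigl(\colim_{P\in\Par'}\DL(P)\to\DL(G)\Bigr)\circ\PsId_!.
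\]
Now compose with $\PsId_!^{-1}$.
\done{Theorem \ref{thm-main}}

\subsection{Organization of this paper}
Section \ref{sec-outline} derives Theorem \ref{thm-cube} from three statements, which are proved in Sections \ref{sec-step1}, \ref{sec-step2} and \ref{sec-step3}. Appendix \ref{app-wonderful} contains what we need about $\ol G$.

\subsection{Notations and conventions}\label{ssec-notation}

\subsubsection{Groups}
Choose opposite Borel subgroups $B=TN$ and $B^-=TN^-$ with common maximal torus $T$. The center of $G$ is $Z_G$, and $G_\ad=G/Z_G$, $T_\ad=T/Z_G$. A standard parabolic $P\supset B$ has unipotent radical $U=U_P$ and Levi subgroup $M\supset T$. Our argument does not need $[G,G]$ to be simply connected. The vector bundle associated with a representation $W$ and a torsor $E$ is $W_E$. Projective spaces parametrize lines.

\subsubsection{D-modules}
We use the DG-categories $\D(Y)$ of D-modules on prestacks locally of finite type, as in \cite{DG13}. The notation $\cF|_Y$ always means the \emph{$!$-pullback} of $\cF$ to $Y$.

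We use $f_*$ only when $f$ is quasi-compact and schematic, or is a safe map of algebraic stacks. It is then continuous and satisfies base change against $!$-pullbacks. If $f$ is schematic and proper, $f_*$ is left adjoint to $f^!$. If $f$ is smooth, $f^*$ is a shift of $f^!$. If $f$ is a torsor under a unipotent group, $f^!$ is fully faithful and $f_*f^!$ is a shift of the identity. For holonomic complexes on algebraic stacks we also use $*$-pullbacks and $!$-pushforwards, with their base change.

\section{Outline of the proof}\label{sec-outline}

For $P\in\Par$, put $\cY:=\Bun_P\times_{\Bun_G}\cV$. Here and below $\cV$ maps to $\Bun_G$ by the first torsor $E$. The points of $\cY$ are triples $(E_P,E',\phi)$. Let $\cZ\subset\cY$ be the closed substack on which $\phi$ lands in the subbundle $(W^U)_{E_P}$. We have maps
\[
\cY\xrightarrow{\pi}\Bun_P\times\Bun_G\xrightarrow{\fq}\Bun_M\times\Bun_G,
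\]
and we also write $\pi$ for its restrictions to substacks. The symbols $\fq$, $\iota$, $\fp$ stand for the products of $\fq_P$, $\iota_P$, $\fp_{P\to G}$ with the identity of $\Bun_G$.

\subsection{Step 1: constructing the comparison map}

\begin{propconstr}\label{prop-lift}
There are canonical maps
\[
f_P:\cV_{\le P}\to\BunPgen\times\Bun_G,
\]
functorial in $P$, with $f_G=\ol\Delta$. The induced map $\cV_{\le P}\to\BunPgen\times_{\Bun_G}\cV$ is a closed embedding, and its preimage in $\cY$ has the same points as $\cZ$.
\end{propconstr}

In particular $f_P$ is schematic and proper. Put
\[
\cF_P:=f_{P,*}\,i_P^!\cK,\qquad\text{so that}\qquad\cF_G=\Delta_!(k_{\Bun_G}).
\]
The $!$-pushforward $\fp_!\cF_P$ exists and equals $\ol\Delta_*\Gamma_P\cK$. The counit $\Gamma_P\cK\to\cK$ thus gives a map $\theta_P:\cF_P\to\fp^!\cF_G$. By proper base change, $\iota^!(\theta_P)$ is the first arrow of the cofiber sequence
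\begin{equation}\label{eqn-triangle}
\pi_*(\cK|_\cZ)\to\pi_*(\cK|_\cY)\to\pi_*(\cK|_{\cY-\cZ}).
\end{equation}

\subsection{Step 2: vanishing on the open part}

\begin{prop}\label{prop-vanishing}
We have $\fq_*\pi_*(\cK|_{\cY-\cZ})=0$.
\end{prop}

\subsection{Step 3: equivariance on the closed part}

\begin{prop}\label{prop-equivariance}
The object $\pi_*(\cK|_\cZ)$ lies in the essential image of $\fq^*$.
\end{prop}

\subsection{Finishing the proof}

Since $\D(\Bun_G)$ is dualizable, tensoring with it preserves limits and takes $\D(Y)$ to $\D(Y\times\Bun_G)$. So
\[
\bI_P:=\bI(G,P)\otimes\D(\Bun_G)
\]
is the full subcategory of $\D(\BunPgen\times\Bun_G)$ of objects that $\iota^!$ sends into the essential image of $\fq^*$. Tensoring also preserves continuous adjunctions, and the property that a left adjoint generates its target. Hence $\Av_P\otimes\Id$ is right adjoint to the inclusion of $\bI_P$, and \eqref{eqn-test} holds for $\bI_P$ and $\fq_*\iota^!$.

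By Proposition \ref{prop-equivariance}, $\cF_P$ lies in $\bI_P$. Therefore $\theta_P$ factors through a map
\[
\theta'_P:\cF_P\to(\Av_P\otimes\Id)(\fp^!\cF_G)=(\CT_{G\gets P}\otimes\Id)(\cF_G).
\]
By \eqref{eqn-triangle} and Proposition \ref{prop-vanishing}, $\fq_*\iota^!(\theta_P)$ is invertible. By \eqref{eqn-test}, so is $\theta'_P$. Applying $\Eis_{P\to G}\otimes\Id$ to $\theta'_P$, we obtain the isomorphism of Theorem \ref{thm-cube} for each $P$.

It remains to make these isomorphisms functorial in $P$. Let $\wt\D\to\Par$ be the Cartesian fibration given by the categories $\D(\BunPgen\times\Bun_G)$ and $!$-pullbacks. Let $\wt\bI\subset\wt\D$ be the full subcategory with fibers $\bI_P$. It is both a Cartesian and a coCartesian fibration, with transition functors $\CT_{Q\gets P}\otimes\Id$ and $\Eis_{P\to Q}\otimes\Id$. By the definition of $\DL$, the diagram $P\mapsto(\DL(P)\otimes\Id)(\cF_G)$ is obtained by taking the Cartesian section of $\wt\bI$ through $\cF_G$ and pushing it forward to the fiber over $G$.

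The objects $i_P^!\cK$ form a section of the Cartesian fibration with fibers $\D(\cV_{\le P})$. The functors $f_P^!$ form a map of Cartesian fibrations, so their left adjoints $f_{P,*}$ assemble into a functor over $\Par$ \cite[Proposition 7.3.2.6]{Lur}. Thus $P\mapsto\cF_P$ is a section of $\wt\D$, and it lies in $\wt\bI$. Invertibility of the maps $\theta'_P$ says that it is the Cartesian section of $\wt\bI$ through $\cF_G$. By transitivity of $!$-pushforward, its image in the fiber over $G$ is the diagram $P\mapsto\ol\Delta_*\Gamma_P\cK$.
\done{Theorem \ref{thm-cube}}

\section{Step 1}\label{sec-step1}

We prove Lemma \ref{lem-V} and Proposition-Construction \ref{prop-lift}. Both use the following standard remark.

\medskip
\noindent$(*)$\quad\emph{Let $Y$ be a closed subscheme of a domain $X^\circ\subset X\times S$. The condition on $S'\to S$ that $Y_{S'}=X^\circ_{S'}$ is represented by a closed subscheme of $S$, which does not change when $X^\circ$ is shrunk.}
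\medskip

Indeed, locally on $S$ the domain contains $x\times S$ for some $x\in X(k)$. Because $X$ is integral, the condition says that all Taylor coefficients along $x\times S$ of the equations of $Y$ vanish on $S'$.

\subsection{Proof of Lemma \ref{lem-V}}\label{ssec-proof-V}

(1) Fix $E,E'$ on $X\times S$. By \cite[III, 7.7.6]{EGA} there is a coherent sheaf $\cQ$ on $S$, compatible with base change, such that
\[
\on{Hom}(W_{E'},W_E\otimes\cL)=\on{Hom}(\cQ,\cL)
\]
for quasi-coherent $\cL$ on $S$. Pairs of a line bundle $\cL$ and a fiberwise nonzero $\phi$ are therefore classified by $\on{Proj}\on{Sym}\cQ$. By $(*)$, the conditions that $\phi$ lie in $C$ or in $C_{\le P}$ are closed. The claim on intersections follows from Fact \ref{fact-wonderful}(1).

(2) A $k$-point of $\cV$ lies in $\cV^\circ$ exactly when $\phi$ is generically invertible. The representation $\det W$ is trivial, so $\det\phi$ is a constant function, and such a $\phi$ is invertible everywhere. Now $C\cap\mathrm{GL}(W)=\Gm\times G_\ad$. Hence on an $S$-point of $\cV^\circ$, the map $\phi$ amounts to a trivialization of $\cL$ and an isomorphism between the adjoint torsors of $E'$ and $E$. Thus
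\[
\cV^\circ\simeq\Bun_G\times_{\Bun_{G_\ad}}\Bun_G\simeq\Bun_G\times\Bun_{Z_G}.
\]
The map $\Bun_G\to\cV^\circ$ is a base change of $\mathrm{pt}\xrightarrow{e}\bB Z_G\to\Bun_{Z_G}$, where the second arrow is a closed embedding.

It remains to recall why $e_!k\simeq e_*k[-\dim Z_G]$. The group $Z_G$ is a product of a finite group and copies of $\Gm$. For a finite group $e$ is proper. For $\Gm$, let $j_0$ and $i_0$ be the open and closed strata of $\bA^1/\Gm$. The contraction principle gives $e_!\simeq i_0^!j_{0,!}$ and $e_*\simeq i_0^*j_{0,*}$, and for complementary strata $i_0^!j_{0,!}\simeq i_0^*j_{0,*}[-1]$.
\done{Lemma \ref{lem-V}}

\subsection{Proof of Proposition-Construction \ref{prop-lift}}

For an $S$-point of $\cV_{\le P}$, the locus where $\phi$ does not vanish is a domain. On it, the map $\ell_P:\ol G_{\le P}\to G/P$ of Fact \ref{fact-wonderful}(2) turns $[\phi]$ into a section of $E/P$. This defines $f_P$.

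For $P\subset Q$, the restriction of $\ell_Q$ to $\ol G_{\le P}$ is $\ell_P$ followed by $G/P\to G/Q$, because both maps are equivariant and agree at $[e_P]$. Generic reductions of a given torsor form a set, so this proves functoriality in $P$.

By $(*)$, the diagonal of $\BunPgen\to\Bun_G$ is a closed embedding. Hence so is each arrow in
\[
\cV_{\le P}\to\BunPgen\times_{\Bun_G}\cV_{\le P}\to\BunPgen\times_{\Bun_G}\cV.
\]
Consider a $k$-point $(E_P,E',\phi)$ of $\cY$, and trivialize $E_P$ and $E'$ locally. The point lies over $\cV_{\le P}$ under this embedding if and only if, at almost all points of $X$, we have $[\phi]\in\ol G_{\le P}$ and $\ell_P[\phi]$ is the base point. By Lemma \ref{lem-image}, this means that $\phi$ lands in $(W^U)_{E_P}$.
\done{Proposition-Construction \ref{prop-lift}}

\section{Step 2}\label{sec-step2}

We prove Proposition \ref{prop-vanishing}. The point is that, after adding level structures, $\phi$ is recorded by a point of a fixed projective space on which $\Gm$ acts linearly.

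\subsection{Recollections: Braden's theorem and level structures}\label{ssec-level}

For a scheme $Y$ of finite type with a $\Gm$-action, let $Y^0$ be the fixed locus. The attractor $Y^+$ classifies equivariant maps $\bA^1\to Y$, and the repeller $Y^-$ is the attractor of the inverse action. Evaluation at $1$ and at $0$ gives $p^\pm:Y^\pm\to Y$ and $q^\pm:Y^\pm\to Y^0$. The maps $q^\pm$ are affine and of finite type \cite[Theorem 1.4.2]{Dri}.

\begin{thm}[{\cite{Bra}; \cite[Theorem 3.1.6 and \S 0.3]{DG14}}]\label{thm-braden}
For a $\Gm$-equivariant holonomic complex $\cG$ on $Y$, we have $q^+_*\,p^{+,!}\cG\simeq q^-_!\,p^{-,*}\cG$.
\end{thm}

Fix a point $x\in X(k)$ with local coordinate $z$, and a quasi-compact open substack $\cU\subset\Bun_G$. Let $\Sigma$ classify torsors in $\cU$ with a trivialization over the divisor $nx$. For $n\gg0$, it is a scheme of finite type (see \cite[\S 5]{Wan11}), and
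\begin{equation}\label{eqn-level}
\on{Hom}\bigl(W_{E'},W_E(-nx)\bigr)=0\qquad\text{for all }E,E'\in\cU(k).
\end{equation}
Fix such an $n$, and put $\cO_n=k[z]/z^n$.

Choose a central cocharacter $\gamma$ of $M$ that is positive on the roots of $U$. Let $t\in\Gm$ act on $\Sigma$ by composing the trivialization with $\gamma(t)$. Let $\cU_M\subset\Bun_M$ be the preimage of $\cU$. The next lemma is standard; compare \cite[\S 4 and Appendix A]{DG16}.

\begin{lem}\label{lem-level}
The scheme $\Sigma^0$ classifies $M$-torsors in $\cU_M$ trivialized over $nx$. The scheme $\Sigma^+$ classifies $P$-torsors in $\fq_P^{-1}(\cU_M)$ trivialized over $nx$. The maps $p^+$ and $q^+$ are induction to $G$ and to $M$. In particular,
\[
\Sigma^+\to\Sigma^0\times_{\Bun_M}\Bun_P
\]
is a torsor under the unipotent group $U(\cO_n)$.
\end{lem}

\noindent\emph{Proof.}
Let $E_\gamma$ be the trivial $G$-torsor on $\bA^1$, made equivariant through $\gamma$. Its automorphisms are the maps $g:\bA^1\to G$ with $g(ts)=\gamma(t)g(s)\gamma(t)^{-1}$, and they form the group $P$. By the Rees construction (see \cite[\S 1.4]{HL}), the connected component of $E_\gamma$ in $\on{Maps}(\bA^1/\Gm,\bB G)$ is $\bB P$. Likewise, the component of its restriction in $\on{Maps}(\bB\Gm,\bB G)$ is $\bB M$.

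An $S$-point of $\Sigma^+$ is a $G$-torsor on $(\bA^1/\Gm)\times X\times S$, with fibers in $\cU$, that is identified with $E_\gamma$ along $nx$. As $X$ is connected, the resulting map $X\times S\to\on{Maps}(\bA^1/\Gm,\bB G)$ lands in $\bB P$. As $\cU$ is open, all fibers lie in $\cU$ once those over $0\in\bA^1$ do. This describes $\Sigma^+$, and the same argument with $\bB\Gm$ describes $\Sigma^0$.
\done{Lemma \ref{lem-level}}

\subsection{Proof of Proposition \ref{prop-vanishing}}

As $\cU$ grows, the schemes $\Sigma^0\times\Sigma$ form a smooth cover of $\Bun_M\times\Bun_G$. So it suffices to reach the following.

\begin{goal}\label{goal-vanishing}
The pullback of $\fq_*\pi_*(\cK|_{\cY-\cZ})$ to $\Sigma^0\times\Sigma$ is zero.
\end{goal}

\subsubsection{Embedding into a projective space}
Put $H:=\on{End}(W)\otimes\cO_n$, and let $\cV_\Sigma$ be the base change of $\cV$ to $\Sigma\times\Sigma$. Taking the matrix of $\phi$ over $nx$ defines a map $H^*\otimes\cO_{\Sigma\times\Sigma}\to\cQ$, which is surjective by \eqref{eqn-level}. We obtain a closed embedding
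\[
\cV_\Sigma\hookrightarrow Y:=\Sigma\times\Sigma\times\bP(H).
\]
It is $\Gm$-equivariant, where $t$ acts on the first factor as above, trivially on the second, and on $H$ by left multiplication by $\gamma(t)$. Let $\cG$ be the direct image of $\cK|_{\cV_\Sigma}$ in $Y$. It is holonomic and equivariant. By smooth base change it is a $!$-extension from the locus of \emph{invertible} matrices.

Let $W=\bigoplus W_d$ be the weight decomposition for $\gamma$. The weight spaces of $H$ are $H_d=\on{Hom}(W,W_d)\otimes\cO_n$. If $d_0$ is the largest weight, then $W_{d_0}=W^U$.

The preimage of $\cV_\Sigma$ in $\Sigma^+\times\Sigma\times\bP(H)$ is the base change of $\cY$ to $\Sigma^+\times\Sigma$. We claim that a $k$-point of it lies over $\cZ$ if and only if its matrix lies in $\bP(H_{d_0})$. The first condition says that the map $W_{E'}\to(W/W^U)_{E_P}$ induced by $\phi$ vanishes, and the second says that it vanishes over $nx$. The target is filtered with quotients $(W_d)_{E_M}$, which are summands of $W_{E_M}$. Since $E_M\in\cU_M$, the two conditions are equivalent by \eqref{eqn-level}.

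By this claim, base change and Lemma \ref{lem-level}, the object in Goal \ref{goal-vanishing} is a shift of the $*$-pushforward to $\Sigma^0\times\Sigma$ of
\begin{equation}\label{eqn-open}
\cG|_{\Sigma^+\times\Sigma\times(\bP(H)-\bP(H_{d_0}))}.
\end{equation}

\subsubsection{Applying Braden's theorem}
The fixed components of $\bP(H)$ are the spaces $\bP(H_d)$. Their attractors and repellers are
\[
\bP_d^+=\bP(H_{\ge d})-\bP(H_{>d}),\qquad
\bP_d^-=\bP(H_{\le d})-\bP(H_{<d}).
\]
Let $d<d_0$. No matrix in $H_{\le d}$ is invertible, so the $*$-pullback of $\cG$ to $\Sigma^-\times\Sigma\times\bP_d^-$ is zero. By Theorem \ref{thm-braden}, the $*$-pushforward of $\cG|_{\Sigma^+\times\Sigma\times\bP_d^+}$ to $\Sigma^0\times\Sigma\times\bP(H_d)$ is zero. Hence so is its $*$-pushforward to $\Sigma^0\times\Sigma$.

The $\bP_d^+$ with $d<d_0$ stratify $\bP(H)-\bP(H_{d_0})$. So the $*$-pushforward of \eqref{eqn-open} has a finite filtration with zero graded pieces.
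\done{Proposition \ref{prop-vanishing}}

\section{Step 3}\label{sec-step3}

We prove Proposition \ref{prop-equivariance}. One can vary $E_P$ with fixed $E_M$ by regluing at a point of $X$. We will show that this regluing extends from $\cZ$ to $\cV$ and preserves $\cK$.

\subsection{Reduction to one fiber}

The group $U$ acts trivially on $C\cap\on{Hom}(W,W^U)$. Hence $\cZ\simeq\Bun_P\times_{\Bun_M}\cZ_M$, where $\cZ_M$ classifies the analogous triples $(E_M,E',\phi)$ with $\phi:W_{E'}\to(W^U)_{E_M}\otimes\cL$. Let $q:\cZ\to\cZ_M$ be the projection. By base change, it is enough to show that the counit
\[
q^*q_*(\cK|_\cZ)\to\cK|_\cZ
\]
is invertible. Both sides are holonomic, and $q$ is smooth and safe. So we may check this after $!$-restriction to the fiber $\cB$ over each $k$-point $(E_M,E',\phi)$ of $\cZ_M$, where the map becomes the counit for $\cB\to\mathrm{pt}$.

The stack $\cB=\fq_P^{-1}(E_M)$ is smooth. By Fact \ref{fact-IGP}(1) and base change, its de Rham cohomology is $k$. It therefore suffices to show that $\cK|_\cB$ is \emph{constant}, that is, pulled back from a point.

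In \S\ref{ssec-level}, take $\cU$ so large that $E_M\in\cU_M$. Let $A$ be the fiber of $\Sigma^+\to\Sigma^0$ over a lift of $E_M$. It is affine, and it is a torsor over $\cB$ under a unipotent group. So $A$ is smooth and connected, and pullback from $\cB$ to $A$ is fully faithful. We are left with the following.

\begin{goal}
The complex $\cK|_A$ is constant.
\end{goal}

\subsection{Proof of Proposition \ref{prop-equivariance}}

\subsubsection{Describing the family by regluing}
By Lemma \ref{lem-image}, $[\phi]$ takes values in the finitely many $M\times G$-orbits of the points $[e_Q]$ with $Q\subset P$. Choose a point $x\in X(k)$, with local coordinate $z$, near which $\phi$ is nonzero and $[\phi]$ stays in one orbit. The orbit map is smooth, so we can trivialize $E_M$ and $E'$ over $k[[z]]$ in such a way that $[\phi]=[e_Q]$ there. Let $v\in\cV(k)$ be the point $(E_M\times^MG,E',\phi)$.

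The universal $P$-torsor on $X\times A$ differs from $E_M\times^MP$ by a torsor under the twisted group $U_{E_M}$. This group is an iterated extension of vector bundles. So the latter torsor is trivial on the affine schemes $(X-x)\times A$ and $\on{Spec}\cO(A)[[z]]$. Consequently there is an element
\[
u\in U\bigl(\cO(A)((z))\bigr)
\]
such that the family $A\to\cV$ is obtained from $v$ by regluing the two torsors at $x$ by $(u,1)$, keeping $\phi$ unchanged away from $x$.

\subsubsection{Extending the regluing}
Let $\Omega\subset\ol G$ be the big cell (Fact \ref{fact-wonderful}(3)). For $m\ge1$, let $\cV_m$ classify points of $\cV$ with trivializations of $E$ and $E'$ over $mx$, such that $\phi(x)$ is nowhere zero and $[\phi(x)]\in\Omega$. It is smooth over $\cV$, and the transition maps are affine, smooth and surjective. Put $\wh\cV=\lim_m\cV_m$. For any $k$-algebra $R$, an $R$-point of $\wh\cV$ has a matrix $[a]\in\Omega(R[[z]])$. The trivializations chosen above lift $v$ to a point $\hat v\in\wh\cV(k)$ with matrix $[e_Q]$.

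For an $R$-point of $\wh\cV\times A$, Lemma \ref{lem-stabilizer} provides an element
\[
(c_1,c_2)=c([a],u)\in(G\times G)\bigl(R((z))\bigr),\qquad c_1ac_2^{-1}=a.
\]
Reglue $E$ and $E'$ at $x$ by $c_1$ and $c_2$, using \cite{BL}. The new torsors are again trivialized over $R[[z]]$, and in these trivializations $\phi|_{X-x}$ has matrix $c_1ac_2^{-1}=a$. So it extends across $x$, and we get a map
\[
\sigma:\wh\cV\times A\to\wh\cV\times A
\]
over $A$. As $a$ is unchanged, regluing by $c([a],u)^{-1}$ is inverse to $\sigma$.

Let $h_0:\wh\cV\times A\to\cV$ be the projection, and put $h_1=h_0\circ\sigma$. These maps have three properties.
\begin{enumerate}
\item[(a)] Both are formally smooth, since $h_0$ is and $\sigma$ is an automorphism.
\item[(b)] The base changes of $b:\Bun_G\to\cV$ along $h_0$ and $h_1$ are isomorphic over $\wh\cV\times A$. Indeed, a lift to $\Bun_G$ is an isomorphism $E'\to E$ inducing $[\phi]$. Its matrix $g\in G(R[[z]])$ satisfies $c_1gc_2^{-1}=g$ by Lemma \ref{lem-stabilizer}, so it extends to the reglued torsors. The same holds for the inverse regluing.
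\item[(c)] On $\hat v\times A$, the map $h_0$ is constant and $h_1$ is our family $A\to\cV$. This is because $U\subset U_Q$, so that $c([e_Q],u)=(u,1)$.
\end{enumerate}

\subsubsection{Passing to finite level}
Restrict the sources of $h_0$ and $h_1$ to the preimage of a quasi-compact open neighborhood of $v$. Write $\cV'_m$ for its preimage in $\cV_m$, which is a scheme of finite type for $m\gg0$. The stack $\cV$ is locally of finite presentation, and $b$ is schematic and of finite presentation. So for $m\gg0$ the maps $h_0,h_1$ descend to
\[
\bar h_0,\bar h_1:\cV'_m\times A\to\cV,
\]
and the isomorphism in (b) descends with them \cite[IV, \S 8]{EGA}. Every point of $\cV_m$ with values in a local Artinian algebra lifts to $\wh\cV$. Hence (a) and the infinitesimal criterion show that $\bar h_0$ and $\bar h_1$ are smooth.

Since $\cK=b_!(k_{\Bun_G})$, base change and (b) give $\bar h_0^*\cK\simeq\bar h_1^*\cK$. By smoothness, $\bar h_0^!\cK$ and $\bar h_1^!\cK$ agree up to a locally constant shift. Take $!$-restrictions to the connected scheme $\hat v\times A$. By (c), the first becomes constant and the second becomes $\cK|_A$.
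\done{Proposition \ref{prop-equivariance}}

\appendix
\section{The wonderful compactification}\label{app-wonderful}
\setcounter{subsection}{1}

Let $e_P\in\on{End}W$ be the $T$-equivariant projector onto $W^{U_P}$, and let $r$ be the number of simple roots $\alpha_i$. The following results are due to De Concini and Procesi \cite{DCP}; see also \cite[\S 6.1]{BK} and \cite[\S 2]{EJ}.

\begin{fact}\label{fact-wonderful}
\leavevmode
\begin{enumerate}
\item The points $[e_P]$, $P\in\Par$, represent the distinct $G\times G$-orbits in $\ol G$. The closure $\ol G_{\le P}$ of the orbit of $[e_P]$ is the union of the orbits of the $[e_Q]$ with $Q\subset P$. The open orbit is $G_\ad$, and it is the locus of invertible matrices.
\item There is an equivariant map $\ol G_{\le P}\to G/P\times G/P^-$ that sends each $[e_Q]$, $Q\subset P$, to the base point. We call its first component $\ell_P$.
\item Embed $T_\ad$ in $\bA^r$ by $t\mapsto(\alpha_i(t)^{-1})_i$. The map $T_\ad\to\on{End}W$, $t\mapsto(2\rho)(t)^{-1}\,t$, extends to a map $\tau:\bA^r\to\on{End}W$. The map
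\[
N^-\times\bA^r\times N\to\ol G,\qquad(n^-,t,n)\mapsto[n^-\tau(t)n]
\]
is an open embedding, whose image we call $\Omega$. We have $e_P=\tau(t_P)$, where $t_P$ has coordinate $1$ at the simple roots of $M$ and $0$ at the others.
\end{enumerate}
\end{fact}

\begin{lem}\label{lem-image}
For $[a]\in\ol G(k)$ the following are equivalent:
\begin{enumerate}
\item[(i)] $a(W)\subset W^U$;
\item[(ii)] $[a]\in\ol G_{\le P}$ and $\ell_P[a]$ is the base point;
\item[(iii)] $[a]$ lies in the $M\times G$-orbit of $[e_Q]$ for some $Q\subset P$.
\end{enumerate}
\end{lem}

\noindent\emph{Proof.}
Write $[a]=[g_1e_Qg_2]$. Condition (ii) says that $Q\subset P$ and $g_1\in P$. This implies (iii), because then $Ue_Q=e_Q$. Clearly (iii) implies (i).

Assume (i), and let $\xi\in W$ be a highest weight vector. Then $g_1Q\xi\subset g_1W^{U_Q}\subset W^U$. The set $\{g\in G:g\xi\in W^U\}$ is the union of the cells $BwB$ for which $w(2\rho)$ is a weight of $W^U$. As $2\rho$ is regular, these $w$ form the Weyl group of $M$, and the set is $P$. So $g_1Q\subset P$, which gives (ii).
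\done{Lemma \ref{lem-image}}

\begin{lem}\label{lem-stabilizer}
There is a morphism $c=(c_1,c_2):\Omega\times N\to G\times G$ whose value at $([a],u)$ has the following properties. It satisfies $c_1a=ac_2$. If $[a]$ is the image of $g\in G$, then $c_1g=gc_2$ in $G$. If $a=e_Q$ and $u\in U_Q$, then $(c_1,c_2)=(u,1)$.
\end{lem}

\noindent\emph{Proof.}
For $t\in T_\ad$, the conjugation $u\mapsto t^{-1}ut$ scales the root subgroup of a positive root $\alpha$ by $\alpha(t)^{-1}$, which is a monomial in the coordinates of $\bA^r$. So it extends to a morphism $\bA^r\times N\to N$, $(t,u)\mapsto u^t$. By density $u\,\tau(t)=\tau(t)\,u^t$. Set
\[
c\bigl([n^-\tau(t)n],u\bigr):=\bigl(n^-u(n^-)^{-1},\ n^{-1}u^tn\bigr).
\]
Then $c_1a=ac_2$. The preimage of $\Omega$ in $G$ is $N^-TN$, and there the same computation holds in $G$. Finally, $u^{t_Q}=1$ for $u\in U_Q$.
\done{Lemma \ref{lem-stabilizer}}

\end{document}
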